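\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb{R}}}
\def\B{{\mathcal{B}}}

\begin{document}

\title{On the plasticity of the unit ball under bi-Lipschitz mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $C[0,1]$ admits an equivalent norm whose closed unit ball carries a non-expansive bijection which is not an isometry and whose inverse is Lipschitz. Thus the plasticity of unit balls, recently disproved by a bijection with nowhere continuous inverse, also fails for homeomorphisms. In the opposite direction, there is an absolute constant $\lambda_0>1$ such that every non-expansive bijection between unit balls with $\lambda_0$-Lipschitz inverse is a linear isometry. The construction combines the facial structure of spaces of continuous functions with Pitman's path transformation, which we use to make a ball absorb another ball without changing a prescribed set of coordinates.
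\end{abstract}

\maketitle

\section{Introduction}

A metric space is called \emph{plastic} if every non-expansive (that is, $1$-Lipschitz) bijection from the space onto itself is an isometry \cite{NPW}. In 2016, B. Cascales, V. Kadets, J. Orihuela and E.J. Wingler asked whether the closed unit ball $\B_X$ of every Banach space $X$ is plastic, and they proved that it is when $X$ is strictly convex \cite{CKOW}. The question is a one-sided relative of Mankiewicz's theorem \cite{Man} and of Tingley's problem, for which a positive solution has been announced in \cite{OAI}.\smallskip

Positive answers are known for $\ell_1$ \cite{KZ}, for $c$ \cite{Leo}, for $C(K)$ with $K$ metrizable and having finitely many accumulation points \cite{Fak}, for $\ell_\infty$ \cite{HL} and for $c_0$ \cite{Tang}. The main difficulty is often the possible discontinuity of the inverse mapping, and for this reason the problem has also been studied for \emph{homeomorphisms}. N. Leo showed that non-expansive homeomorphisms of $\B_{c_0}$ are isometries \cite{Leo}. M. Fakhoury did the same for $C(K)$ whenever $K$ is zero-dimensional and has a dense set of isolated points \cite{Fak}, and K.A. Kurik reduced the problem for homeomorphisms to separable spaces \cite{Kur1}.\smallskip

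The original question has just received a negative answer. M.J. Colbrook and S. Sadeghi \cite{CS} present an AI-generated construction of a non-expansive bijection from $\B_{\ell_1}$ onto $\B_{c_0}$, and derive from it a separable space whose ball is not plastic. Their mapping is obtained by covering successive Borel subsets of the target, and its inverse is nowhere continuous. As far as we know, it has remained open whether a non-expansive homeomorphism of a unit ball must be an isometry.\smallskip

We answer this question in the negative, and in a strong form. Theorem \ref{t main} provides a Banach space $\mathcal{X}$, isomorphic to $C[0,1]$, a constant $\lambda<\infty$, and a non-isometric bijection $F:\B_{\mathcal X}\to\B_{\mathcal X}$ satisfying
\begin{equation}\label{eq distortion}
\lambda^{-1}\|x-\tilde x\|\leq \|F(x)-F(\tilde x)\|\leq\|x-\tilde x\|
\end{equation}
for all $x,\tilde x$ in the ball. The space can be taken as close as we wish to a $C_0(L)$-space. The constant $\lambda$, on the other hand, cannot be taken close to $1$, whatever the space (see Theorem \ref{t gap}).\smallskip

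Our arguments have points in common with the method employed by M. Cueto-Avellaneda and A.M. Peralta \cite[Section 5]{CP}, after M. Mori and N. Ozawa \cite{MO}, to establish the Mazur--Ulam property for $C(K,H)$. They operate pointwise on functions, single out the faces formed by the functions with a prescribed constant value on a subset, and locate an element through its distances to those faces. Rigidity then comes from a theorem of Mankiewicz type. We use this last step to prove Theorem \ref{t gap}, and the other ones have a counterpart in our construction. The $n$th coordinate of our mapping is an isometry in one variable when two auxiliary functions lie in such a face, and it is gradually compressed as they move away from it. The auxiliary functions must then be stored, bijectively, in the strongly compressed coordinates. Most of the work is needed because the set of these coordinates depends on the very functions to be stored.\smallskip

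The paper has five sections. Section \ref{sec gap} contains the positive result. In Section \ref{sec pitman} we show that a space of continuous functions absorbs a ball of variable radius. The transformation used there is not ours: it is J.W. Pitman's reflection of a path in its running maximum \cite{Pit}, in the two-sided form that occurs in box-ball systems with finite carrier capacity \cite{CrSa}. In Section \ref{sec absorb} we gain control of the coordinates in which the absorption takes place. The counterexample is built in Section \ref{sec main}.

\subsection{Basic background on Lipschitz families}

All spaces are real, and $S(X)$ denotes the unit sphere of $X$. Products and sequence spaces carry the supremum metric. For a sequence $y=(y_n)_{n\geq1}$ in a normed space we write
$$\|y\|_n:=\sup_{m\geq n}\|y_m\|,$$
and $\|(y,v)\|_n:=\max\{\|y\|_n,\|v\|_n\}$. For $t\in\RR$ and $h\geq0$ we put $t_+=\max\{t,0\}$ and $[t]_h=\max\{-h,\min\{t,h\}\}$. The function $(t,h)\mapsto[t]_h$ is $1$-Lipschitz.\smallskip

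Let $L$ be the disjoint union of countably infinitely many copies of each of the spaces $(0,\infty)^k$ and $[0,1]\times(0,\infty)^k$, $k\geq 0$. Throughout the paper
$$Z=C_0(0,\infty),\qquad V=C_0(L),\qquad Y=c_0(V).$$
We regard the elements of $Z$ as functions on $[0,\infty)$ vanishing at $0$ and at infinity. By the choice of $L$, the space $V$ is linearly isometric to $Y$, and to $U\oplus_\infty V$ whenever $U$ is one of $V$, $Z$, $C[0,1]$, $C_0(L,Z)$ and $C([0,1],Z)$. We fix such isometries.\smallskip

Let $P$ be a metric space, and let $A_p$, $A'_p$ ($p\in P$) be subsets of two normed spaces. We say that bijections $T_p:A_p\to A'_p$ form an \emph{$M$-Lipschitz family over $P$}, where $M\geq1$, if both $(p,e)\mapsto T_p(e)$ and $(p,e')\mapsto T_p^{-1}(e')$ are $M$-Lipschitz on their domains. If in addition $0\in A_p$ and $T_p(0)=0$ for all $p$, we call the family an \emph{equivalence} and write $A_p\simeq A'_p$. In that case
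\begin{equation}\label{eq size}
M^{-1}\|e\|\leq\|T_p(e)\|\leq M\|e\|.
\end{equation}
Equivalences can be composed, inverted, multiplied, and reparametrized by Lipschitz mappings into $P$. By \eqref{eq size} they can also be applied, with the same constant, pointwise to continuous functions vanishing at infinity, and coordinatewise to null sequences. In the latter case each coordinate may have its own parameter.\smallskip

A simple Lipschitz family, over $\gamma\in[-\frac12,\frac12]$, is given by the increasing bijections of $\RR$
$$\sigma_\gamma(t)=t+(1-|t|)_+\gamma .$$
They map $[-1,1]$ onto itself, $\sigma_\gamma(0)=\gamma$, and $\sigma_0=\mathrm{Id}$.\smallskip

The next lemma allows the parameter to depend slowly on the point.

\begin{lemma}\label{l feedback}
Let $T_{\omega,p}:A_p\to A'$ be an $M$-Lipschitz family over $\Omega\times P$, where $P$ is complete, $A'$ is fixed and all the $A_p$ lie in a set $A$. Suppose $\vartheta:\Omega\times A\to P$ is $\frac1{2M}$-Lipschitz. Then the mappings
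$$\{e\in A: e\in A_{\vartheta(\omega,e)}\}\longrightarrow A',\qquad e\mapsto T_{\omega,\vartheta(\omega,e)}(e),$$
are bijections and form an $M$-Lipschitz family over $\Omega$.
\end{lemma}

\begin{proof}
Given $\omega\in\Omega$ and $f\in A'$, the preimages of $f$ correspond to the fixed points of the strict contraction $p\mapsto\vartheta(\omega,T_{\omega,p}^{-1}(f))$. Hence there is exactly one. If $(\omega,e,p,f)$ and $(\tilde\omega,\tilde e,\tilde p,\tilde f)$ are related in this way, then
$$M d(p,\tilde p)\leq\tfrac12\max\{d(\omega,\tilde\omega),\|e-\tilde e\|\}.$$
Inserting this in the Lipschitz estimates for $T$ and $T^{-1}$, we obtain the two required inequalities.
\end{proof}

\section{Non-expansive bijections whose distortion is close to one}\label{sec gap}

We first explain why a counterexample cannot be a small perturbation of an isometry. Two known results are needed, and they are used only in this section. Mankiewicz's theorem \cite{Man} says that a surjective isometry between closed convex sets with non-empty interior in normed spaces is affine. Kurik's theorem \cite{Kur2} says that a non-expansive mapping $F:\B_{X_1}\to\B_{X_2}$ between the balls of two Banach spaces with $F(S(X_1))=S(X_2)$ is the restriction of a linear isometry.

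\begin{theorem}\label{t gap}
There exists $\lambda_0>1$ with the following property. If $X_1$, $X_2$ are Banach spaces and $F:\B_{X_1}\to\B_{X_2}$ is a bijection satisfying \eqref{eq distortion} with $\lambda=\lambda_0$, then $F$ is the restriction of a linear isometry.
\end{theorem}

\begin{proof}
Every point of $\B_{X_2}$ is within distance $1$ of $F(0)$, so $F(0)=0$. Thus $\|F(x)\|\leq\|x\|$ and $S(X_2)\subseteq F(S(X_1))$. By Kurik's theorem it suffices to obtain the reverse inclusion when $\lambda$ is close enough to $1$.\smallskip

Suppose, on the contrary, that there are bijections $F_k:\B_{X_{1,k}}\to\B_{X_{2,k}}$ satisfying \eqref{eq distortion} with constants $\lambda_k\to1$, and norm-one elements $x_k$ with $\|F_k(x_k)\|<1$. Put $t_k=(1-\|F_k(x_k)\|)/k$, $C_k=t_k^{-1}(\B_{X_{1,k}}-x_k)$ and
$$f_k(v)=t_k^{-1}\big(F_k(x_k+t_kv)-F_k(x_k)\big)\qquad(v\in C_k).$$
Then $f_k(0)=0$, the mapping $f_k$ satisfies \eqref{eq distortion} with constant $\lambda_k$, and its range contains $k\B_{X_{2,k}}$.

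Let $\widehat X_1,\widehat X_2$ be the ultraproducts along a free ultrafilter, and let $C\subseteq\widehat X_1$ be the convex set of all classes of bounded sequences $v_k\in C_k$. The $f_k$ induce an isometry $f$ from $C$ onto $\widehat X_2$ with $f(0)=0$. In particular $C$ is closed. It contains the unit ball centered at $-x$, where $x$ is the class of $(x_k)$. By Mankiewicz's theorem $f$ is affine, and hence $C$ is a linear subspace. Therefore $x\in C$. However, a norm-one functional taking the value $1$ at $x_k$ is non-positive on $C_k$, so $\mathrm{dist}(x_k,C_k)\geq1$ for all $k$, a contradiction.
\end{proof}

By Kurik's theorem, any counterexample must send some points of the sphere into the open ball. We now need bi-Lipschitz mappings with this behavior.

\section{Pitman's transformation revisited}\label{sec pitman}

Let $r\geq 0$ and let $f,p$ be continuous real functions on an interval. We say that $p$ is an \emph{$r$-play} of $f$ if $|f-p|\leq r$, $p$ is non-decreasing on every subinterval on which $f-p>-r$, and $p$ is non-increasing on every subinterval on which $f-p<r$. This is the play operator of hysteresis theory \cite{KP}. We recall its basic properties with proofs.

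\begin{lemma}\label{l play}
Let $I=[s_0,s_1]$.
\begin{enumerate}[$(a)$]
\item If $p$ is an $r$-play of $f$ and $\tilde p$ is an $\tilde r$-play of $\tilde f$ on $I$, then
$$\|p-\tilde p\|\leq\max\big\{|p(s_0)-\tilde p(s_0)|,\ \|f-\tilde f\|+|r-\tilde r|\big\}.$$
\item If $|f(s_0)-p_0|\leq r$, then $f$ has a unique $r$-play on $I$ with $p(s_0)=p_0$.
\item If $p$ is an $r$-play of $f$, $p(s_0)\leq m$ and $f\leq m+r$ on $I$, then $p\leq m$ on $I$. The symmetric statement holds for lower bounds.
\item $p$ is an $r$-play of $f$ if and only if $s\mapsto p(-s)$ is an $r$-play of $s\mapsto(2p-f)(-s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $m$ be the right-hand side. On an interval where $p-\tilde p>m$ we have $f-p<r$ and $\tilde f-\tilde p>-\tilde r$, so $p-\tilde p$ is non-increasing there. Hence $p-\tilde p$ never exceeds $m$, and the same applies to $\tilde p-p$.

$(b)$ Uniqueness follows from $(a)$. If $f$ is monotone, take the median of $f-r$, $p_0$ and $f+r$. Concatenation covers piecewise affine functions. In general we approximate $f$ uniformly by such functions with the same initial value. Their plays converge uniformly by $(a)$. The limit is a play of $f$, because a strict inequality on a compact subinterval holds eventually for the approximations.

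$(c)$ Where $p>m$ we have $f-p<r$, so $p$ is non-increasing there.

$(d)$ This is immediate from $(2p-f)-p=-(f-p)$.
\end{proof}

We can now absorb a ball of variable, possibly zero, radius.

\begin{proposition}\label{p absorb}
Let $U$ be $V$ or $C[0,1]$. There is an equivalence
$$\Phi_\tau:V\times\tau\B_U\to V\qquad(\tau\in[0,1])$$
such that $\Phi_0(v,0)=v$, and $\|\Phi_\tau(v,w)\|\leq1$ if and only if $\|v\|\leq1$. In particular, $\B_V\times\tau\B_U\simeq\B_V$.
\end{proposition}

\begin{proof}
Let $b(s)=2\sin s$, let $\beta$ be its $1$-play on $[0,\infty)$ with $\beta(0)=0$, and put $b^*=2\beta-b$. By Lemma \ref{l play}$(c)$ we have $|\beta|\leq1$, and hence $|b^*|\leq2$. Note that $r\beta$ is an $r$-play of $rb$. For $r\in[0,\frac18]$ consider the following closed sets of bounded continuous functions on $[0,\infty)$:
\begin{align*}
\mathcal A_r&=\{f: |f(0)|\leq2r,\ f-rb\to0\hbox{ at }\infty\},\\
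\mathcal A^*_r&=\{g: g(0)=0,\ g-rb^*\to0\hbox{ at }\infty\}.
\end{align*}
Given $f\in\mathcal A_r$, let $p$ be its $r$-play with $p(0)=f(0)/2$, and set $\Theta_r(f)=2p-f$.\smallskip

We claim that $p-r\beta\to0$. Suppose first that $f=rb$ on a half-line. At a point of this half-line where $b=-2$ we have $p\leq-r$. Lemma \ref{l play}$(c)$ gives $p\leq r$ from there on, so $p=r$ at the next point where $b=2$. The same holds for $r\beta$, and thus $p=r\beta$ afterwards. The general case follows by uniform approximation and Lemma \ref{l play}$(a)$. Consequently $\Theta_r(f)\in\mathcal A_r^*$.\smallskip

Let $g=\Theta_r(f)$ and $\tilde g=\Theta_{\tilde r}(\tilde f)$, with plays $p$ and $\tilde p$. Lemma \ref{l play}$(a)$ gives
$$\|p-\tilde p\|\leq\|f-\tilde f\|+|r-\tilde r|.$$
By Lemma \ref{l play}$(d)$ we may also apply it backwards, starting from a point $S\to\infty$. Since $\limsup_S|p(S)-\tilde p(S)|\leq|r-\tilde r|$, this yields
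$$\|p-\tilde p\|\leq\|g-\tilde g\|+|r-\tilde r|.$$
As $f+g=2p$, the mappings $\Theta_r$ form a $5$-Lipschitz family of bijections onto their ranges, which are therefore closed.

Suppose $g\in\mathcal A_r^*$ coincides with $rb^*$ on $[S,\infty)$. Put $p=r\beta$ on $[S,\infty)$, and extend $p$ to $[0,S]$ as the $r$-play of $g$ in reversed time. Then $p$ is an $r$-play of $f=2p-g$, $f(0)=2p(0)$, and $|p(0)|=|p(0)-g(0)|\leq r$. Thus $f\in\mathcal A_r$ and $g=\Theta_r(f)$. Such functions $g$ are dense in $\mathcal A_r^*$, so $\Theta_r$ is onto.

If $\|f\|\leq1$, then $|p|\leq1-r$ by Lemma \ref{l play}$(c)$, and hence $\|\Theta_r(f)\|\leq1$. The converse follows in the same way in reversed time, since $|p(S)|\leq1-r$ for large $S$.\smallskip

The formula
$$f(s)=\sigma_{rb(s)+qe^{-s}}(z(s))$$
defines a Lipschitz family of bijections $(z,q)\mapsto f$ from $Z\times[-2r,2r]$ onto $\mathcal A_r$; here $q$ is recovered as $f(0)$. Likewise $g(s)=\sigma_{rb^*(s)}(z(s))$ identifies $Z$ with $\mathcal A^*_r$. In both cases $\|z\|\leq1$ if and only if the new function has norm at most $1$. Moreover $\Theta_r(rb)=rb^*$ and $\Theta_0=\mathrm{Id}$. Taking $r=\tau/8$ and rescaling $q$, we get an equivalence $Z\times[-\tau,\tau]\simeq Z$ with the properties in the statement.

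Finally, write $U=C_0(L_0)$, where $L_0$ is $L$ or $[0,1]$, and $V=C_0(L_0,Z)\oplus_\infty V$. We apply this equivalence at each point of $L_0$ and leave the second summand unchanged.
\end{proof}

The one-sided transformation removes a neighborhood of the origin. The mapping below is essentially a root operator on paths (compare \cite{BBO}).

\begin{lemma}\label{l hole}
There is a Lipschitz family of bijections
$$R_d:Z\to\{g\in Z:\max g\geq d\}\qquad(d\in[0,1])$$
with $R_0=\mathrm{Id}$.
\end{lemma}

\begin{proof}
For $z\in Z$ put $f(s)=z(s)-2d(1-e^{-s})$. This identifies $Z$ with the continuous functions satisfying $f(0)=0$ and $f(\infty)=-2d$. For such an $f$ define
$$m=\sup f,\qquad k(s)=\min\Big\{d,\ m-\sup_{t\geq s}f(t)\Big\},\qquad R_d(z)=f+2k.$$
For $g\in Z$ with $\max g\geq d$ define
$$m'=\max g-d,\qquad k'(s)=\Big(\max_{t\leq s}g(t)-m'\Big)_+,\qquad f=g-2k'.$$
Both $k$ and $k'$ are continuous and increase from $0$ to $d$, and all these formulas are Lipschitz in $d$ and in the function. It remains to check that the two assignments are mutually inverse. We may assume $d>0$.

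Start from $f$ and let $g=f+2k\in Z$. Since $f\leq m-k$, we have $g\leq m+k$. If $k(s)>0$, let $t\leq s$ be the first point with $k(t)=k(s)$. Then $\sup_{[t',\infty)}f>m-k(s)$ for $t'<t$, whereas $\sup_{[t,\infty)}f\leq m-k(s)$. Hence $f(t)=m-k(s)$ and $g(t)=m+k(s)$. It follows that $\max g=m+d$, $m'=m$ and $k'=k$.

Now start from $g$ and let $f=g-2k'$. Since $g\leq m'+k'$, we have $\sup_{[s,\infty)}f\leq m'-k'(s)$. If $k'(s)<d$, equality is attained at the first $t\geq s$ with $g(t)=m'+k'(s)$. Therefore $m=m'$ and $k=k'$.
\end{proof}

\section{New Lipschitz equivalences between balls of continuous functions}\label{sec absorb}

Proposition \ref{p absorb} stores information in a fixed place. In this section we allow that place to move. We begin with a discrete-time variant of Pitman's transformation.

\begin{lemma}\label{l gates}
Over the set of non-increasing null sequences $h=(h_n)$ of real numbers there is an equivalence $\Gamma_h:V\times Y\to Y$ such that
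$$\Gamma_h(q,y)_n=y_n\quad\hbox{whenever}\quad h_n\geq\|q\|+\|y\|.$$
\end{lemma}

\begin{proof}
Since we can work pointwise on $L$, it suffices to treat $q\in\RR$ and $y\in c_0$. For fixed $t$ the mapping
$$(q,x)\mapsto(q',\,x-q+q'),\qquad q'=-\min\{q,x+t\},$$
is an involution of $\RR^2$. Indeed, it equals $(-q,x-2q)$ on the half-plane $q\leq x+t$ and $(-x-t,-q-t)$ on the complement, and each formula is an involution of the corresponding set.

Put $x_n=y_n+2(-1)^{n-1}[q]_{h_n}$. The assignment $(q,y)\mapsto(q,x)$ is an equivalence of $\RR\times c_0$ with itself. Starting from $q_1=q$, define
$$q_{n+1}=-\min\{q_n,x_n+h_n\},\qquad y'_n=x_n-q_n+q_{n+1},\qquad\Gamma_h(q,y)=y'.$$
Two consecutive steps give
$$q_{n+2}=\max\big\{\min\{q_n,x_n+h_n\},\,-x_{n+1}-h_{n+1}\big\}.$$
Thus $|q_{n+2}|\leq\|x\|_n+h_n$, so $(q_n)$ and $y'$ are null sequences. By induction, the $q_n$ obtained from two sets of data differ by at most $\max\{|q-\tilde q|,\|x-\tilde x\|+\|h-\tilde h\|\}$. Hence $\Gamma$ is jointly Lipschitz.

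By the involution property, the defining relations are equivalent to
$$q_n=-\min\{q_{n+1},y'_n+h_n\},\qquad x_n=y'_n-q_{n+1}+q_n .$$
Fix $y'\in c_0$. As before, every solution $(q_n)$ of the first recursion tends to zero. Going down from an arbitrarily large index, we see that solutions for two sets of data differ by at most $\|y'-\tilde y'\|+\|h-\tilde h\|$. To get a solution, go down from the value $0$ at the index $N$. The finite sequences obtained from $N$ and from $N'>N$ differ by at most $\|y'\|_N+h_N$ at the indices $n\leq N$, so they converge as $N\to\infty$. Therefore $\Gamma$ is an equivalence.

If $h_n\geq|q|+\|y\|$, induction on $k\leq n$ gives $q_k=(-1)^{k-1}q$, $x_k=y_k+2q_k$, $q_{k+1}=-q_k$ and $y'_k=y_k$.
\end{proof}

\begin{lemma}\label{l corner}
Over $\{(\nu,\nu')\in[0,1]^2:\max\{\nu,\nu'\}=1\}$ we have $\nu\B_V\times\nu'\B_V\simeq\B_V$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the bi-Lipschitz bijection of $\B_V$ determined by $\Xi(\Phi_1(w',w))=\Phi_1(w,w')$. Send $(w,w')$ to $\Phi_{\nu'}(w,w')$ if $\nu=1$, and to $\Xi(\Phi_\nu(w',w))$ if $\nu'=1$. The definitions agree at $(1,1)$, and each is an equivalence over its segment of parameters. Points lying over different segments are compared by passing through $(1,1)$, whose fibre contains all the other fibres.
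\end{proof}

For a bounded sequence $j=(j_n)$ of non-negative numbers we set
$$E_j=\{z\in Y:\|z_n\|\leq j_n\hbox{ for all }n\}.$$
The next result is the main technical tool of the paper.

\begin{proposition}\label{p moving}
Over the set of bounded non-decreasing sequences $j\geq0$ there is an equivalence $T_j:J\B_V\to E_j$, where $J=\lim_nj_n$.
\end{proposition}

\begin{proof}
It is enough to work over the set $\mathcal J$ of those sequences with $J=1$. Indeed, given an $M$-Lipschitz equivalence over $\mathcal J$, put $T_j(u)=J\,T_{j/J}(u/J)$, and $T_0(0)=0$. Suppose $0<\tilde J\leq J$, and let $(j,u)$ and $(\tilde j,\tilde u)$ be at distance $d$. Then $J-\tilde J\leq d$, and the normalized pairs are at distance at most $2d/\tilde J$. So the images are at distance at most $(1+2M)d$. The inverse is handled in the same way, and the case $\tilde J=0$ is clear.

Applying $\Phi_{j_n}$ in the $n$th coordinate we get $\B_Y\times E_j\simeq\B_Y$, that is, $E_j\times\B_V\simeq\B_V$. Moreover, $V=V\oplus_\infty V$ identifies $E_j$ with $E_j\times E_j$. It therefore suffices to prove that, over $\mathcal J$,
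\begin{equation}\label{eq goal}
E_j\times E_j\times\B_V\simeq E_j\times E_j .
\end{equation}

\noindent\emph{Step 1: Absorption far from the first coordinates.} For $h$ as in Lemma \ref{l gates} and $\tau\in[0,1]$ define $\Psi_{h,\tau}:Y\times\tau\B_V\to Y$ by
$$\Psi_{h,\tau}(z,w)=\Gamma_h(\Phi_\tau(q,w),x),\quad\hbox{where }(q,x)=\Gamma_h^{-1}(z).$$
This is an equivalence, with some constant $M_1$. Since $\Psi_{h,0}(z,0)=z$, we have
\begin{equation}\label{eq displacement}
\|\Psi_{h,\tau}(z,w)-z\|\leq M_1\tau .
\end{equation}
If $\|z\|\leq2$, then $q$, $x$ and $\Phi_\tau(q,w)$ are bounded by an absolute constant. By Lemma \ref{l gates} there is an absolute constant $K\geq1$ such that
\begin{equation}\label{eq inactive}
\Psi_{h,\tau}(z,w)_n=x_n=z_n\quad\hbox{if }\|z\|\leq2\hbox{ and }h_n\geq K.
\end{equation}

For $j\in\mathcal J$ and $z,z'\in Y$ put
$$h_n=4K(1-j_n+\|z'\|_n),\qquad\mu(z,z')=\inf_n\big\{j_n-\|z_n\|+(h_n-K)_+\big\}.$$
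The sequence $h=h(j,z')$ is non-increasing and null, and it is an $8K$-Lipschitz function of $(j,z')$. The function $\mu$ is $10K$-Lipschitz in $(j,z,z')$. Set $M_2=8KM_1$ and $\kappa_0=1/(2M_2)$. We call $\varrho:\mathcal J\times Y\times Y\to\RR$ \emph{admissible} if it is $\kappa_0$-Lipschitz and
$$0\leq\varrho(j,z,z')\leq\kappa_0\min\{1,\mu(z,z')_+\}.$$
For such a function, Lemma \ref{l feedback} shows that
\begin{equation}\label{eq mechanism}
(z,w)\mapsto z^*=\Psi_{h(j,z'),\,\varrho(j,z,z')}(z,w)
\end{equation}
is an $M_2$-Lipschitz equivalence, over $(j,z')\in\mathcal J\times Y$, from the set $\{(z,w)\in Y\times V:\|w\|\leq\varrho(j,z,z')\}$ onto $Y$.

We claim that $z\in E_j$ if and only if $z^*\in E_j$. If $\varrho=0$, then $z^*=z$. Otherwise $\mu=\mu(z,z')>0$, and $\|z^*-z\|\leq\min\{1,\mu\}$ by \eqref{eq displacement}. If either point lies in $E_j$, then $\|z\|\leq2$, so $z_n^*=z_n$ whenever $h_n\geq K$ by \eqref{eq inactive}. When $h_n<K$ we have $\|z_n\|\leq j_n-\mu$, and both $z_n$ and $z_n^*$ have norm at most $j_n$. This proves the claim.\smallskip

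\noindent\emph{Step 2: One of the two factors always has room.} For $z,z'\in E_j$ we have
\begin{equation}\label{eq dichotomy}
\max\{\mu(z,z'),\mu(z',z)\}\geq\tfrac14 .
\end{equation}
Indeed, if $\mu(z,z')<\frac14$, there is an $n$ with $j_n-\|z_n\|<\frac14$ and $h_n<K+\frac14$. Then $1-j_n+\|z'\|_n<\frac13$, and hence
$$\|z'\|_n<\tfrac13<\|z_n\|.$$
If also $\mu(z',z)<\frac14$, there is an $m$ with $\|z\|_m<\frac13<\|z'_m\|$. These inequalities exclude both $m\leq n$ and $n\leq m$.\smallskip

\noindent\emph{Step 3: Using both factors.} Let
$$\nu(z,z')=\min\{1,(8\mu(z,z')-1)_+\}.$$
This function is $80K$-Lipschitz in $(j,z,z')$, and it vanishes when $\mu\leq\frac18$. Thus $\kappa\nu$ is admissible for all small $\kappa>0$. We apply \eqref{eq mechanism} with this function to the second factor, the first one acting as a parameter. We obtain a bijection
$$(z,z',w')\mapsto(z,z'^*),\qquad\|w'\|\leq\kappa\nu(z',z),$$
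onto $Y\times Y$. Write $z'=\pi(j,z,z'^*)$. The mapping $\pi$ is $M_2$-Lipschitz, and $\|z'-z'^*\|\leq M_1\kappa$. Now define
$$\varrho(j,z,z'^*)=\kappa\,\nu\big(z,\pi(j,z,z'^*)\big).$$
This function is $80KM_2\kappa$-Lipschitz and bounded by $\kappa$. Where it is positive we have $\mu(z,z'^*)\geq\frac18-10KM_1\kappa$. Hence it is admissible if $\kappa$ is a sufficiently small absolute constant. We apply \eqref{eq mechanism} with this $\varrho$ to the first factor, with $z'^*$ as a parameter.

The composition of the two bijections, restricted by the claim in Step 1, is an equivalence over $\mathcal J$ from
$$\big\{(z,z',w,w'): z,z'\in E_j,\ \|w\|\leq\kappa\nu(z,z'),\ \|w'\|\leq\kappa\nu(z',z)\big\}$$
onto $E_j\times E_j$. By \eqref{eq dichotomy}, $\max\{\nu(z,z'),\nu(z',z)\}=1$ on this set. Lemma \ref{l corner} now gives \eqref{eq goal}.
\end{proof}

We can now store an element $u$ in the coordinates of $y$ which lie beyond the large coordinates of $y$ and of an auxiliary sequence $v$. It is essential that the constant $C_0$ below does not depend on $\alpha$ or $\theta$.

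\begin{proposition}\label{p store}
There is an absolute constant $C_0\geq1$ with the following property. For all $\alpha,\theta\in(0,\frac12]$ there exist $\alpha'\in(0,1]$ and a mapping $D:\B_Y\times\B_Y\times\B_V\to\B_Y$ such that, writing $\xi=(y,v,u)$:
\begin{enumerate}[$(a)$]
\item $\xi\mapsto(D(\xi),v)$ is a bi-Lipschitz bijection onto $\B_Y\times\B_Y$, and $D(0)=0$;
\item $\|D(\xi)_n-D(\tilde\xi)_n\|\leq C_0\|y_n-\tilde y_n\|+\theta\|\xi-\tilde\xi\|$ for all $\xi$, $\tilde\xi$ and $n$;
\item if $\|(y,v)\|_n\geq\alpha\|\xi\|$, then $D(\xi)_n=y_n$ and $\|D(\xi)\|_{n+1}\geq\alpha'\|u\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be a common constant for the families $\Phi$, $R$ and $T$. We use two small positive numbers, first $\kappa$ and then $\kappa'$, chosen in that order.\smallskip

\noindent\emph{Step 1: Making $u$ small near the origin.} Using $V=Z\oplus_\infty V$, let $y^\circ\in Z$ be the first component of $y_1$. We let $R_d$ act on $Y$ by changing only this component. Apply Lemma \ref{l feedback} to the family $R_d^{-1}$, with $\omega=(v,u)$ and the $\frac{2\kappa}{\alpha}$-Lipschitz function
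$$d=\vartheta(v,u,y^*)=\kappa\big(\|u\|-\alpha^{-1}\|(y^*,v)\|\big)_+ .$$
For small $\kappa$ we obtain an $M$-Lipschitz family of bijections $y\mapsto y^*=R_d(y)$ from $Y$ onto the set where $\max(y^*)^\circ\geq d$. As $\max(y^*)^\circ\geq0$, this is the set where
$$\|u\|\leq g(y^*,v):=\alpha^{-1}\|(y^*,v)\|+\kappa^{-1}\max(y^*)^\circ .$$
If $d=0$, then $y^*=y$. If $d>0$, then $\|y^*\|<\frac12$ and $\|y-y^*\|\leq M\kappa\leq\frac12$. Hence $y\in\B_Y$ if and only if $y^*\in\B_Y$. By uniqueness,
\begin{equation}\label{eq no hole}
y^*=y\quad\hbox{whenever}\quad\|(y,v)\|\geq\alpha\|u\|.
\end{equation}
Furthermore $|d-\tilde d|\leq2\kappa\alpha^{-1}M\|\xi-\tilde\xi\|$, and so
\begin{equation}\label{eq hole estimate}
\|y_n^*-\tilde y_n^*\|\leq M\|y_n-\tilde y_n\|+2\kappa\alpha^{-1}M^2\|\xi-\tilde\xi\|.
\end{equation}
We fix $\kappa$ so that, in addition, $2\kappa\alpha^{-1}M^3\leq\theta/2$.\smallskip

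\noindent\emph{Step 2: Distributing $u$ among the coordinates.} Put $A=\alpha^{-1}+\kappa^{-1}$ and $G=\min\{1,g(y^*,v)\}$. Then $G$ is $A$-Lipschitz and $G\leq A\|(y^*,v)\|$. For fixed $(y^*,v)\in\B_Y\times\B_Y$ the element $u$ ranges over $G\B_V$. Define
$$j_n=j_n(y^*,v)=\kappa'\big(G-A\alpha^{-1}\|(y^*,v)\|_n\big)_+ .$$
This sequence increases to $\kappa'G$, and it is a $2\kappa'A\alpha^{-1}$-Lipschitz function of $(y^*,v)$. Set $z=T_j(\kappa'u)$. By Proposition \ref{p moving}, $\xi\mapsto(y^*,v,z)$ is a bi-Lipschitz bijection onto
$$\{(y^*,v,z):y^*,v\in\B_Y,\ z\in E_{j(y^*,v)}\}.$$
The Lipschitz constants of $j$ and $z$, as functions of $\xi$, tend to zero with $\kappa'$.\smallskip

\noindent\emph{Step 3: Absorbing.} Define
$$D(\xi)_n=\Phi_{j_n}(y_n^*,z_n).$$
As $j$ ranges over the complete space of all sequences in $[0,1]$, this formula gives an $M$-Lipschitz equivalence $\B_Y\times E_j\simeq\B_Y$. For small $\kappa'$, Lemma \ref{l feedback} with $\omega=v$ and $\vartheta=j(y^*,v)$ proves the bijectivity and the Lipschitz estimates in $(a)$. Also
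$$\|D(\xi)_n-D(\tilde\xi)_n\|\leq M\big(\|y_n^*-\tilde y_n^*\|+\|j-\tilde j\|+\|z-\tilde z\|\big).$$
By \eqref{eq hole estimate}, statement $(b)$ holds with $C_0=M^2$ when $\kappa'$ is small enough.

Suppose finally that $\|(y,v)\|_n\geq\alpha\|\xi\|$. Then $y^*=y$ by \eqref{eq no hole}, and
$$G\leq A\|\xi\|\leq A\alpha^{-1}\|(y,v)\|_n.$$
Thus $j_m=0$ and $z_m=0$ for $m\leq n$, so $D(\xi)_n=y_n$. Two applications of \eqref{eq size} give
$$\|D(\xi)\|_{n+1}\geq M^{-1}\|z\|\geq\kappa'M^{-2}\|u\|.$$
This proves $(c)$, which in turn implies $D(0)=0$.
\end{proof}

\section{Plasticity fails for bi-Lipschitz mappings}\label{sec main}

Throughout this section $\varepsilon=1/(4C_0^2)$. For $a,\rho\in[-1,1]$ define
$$N(a,\rho)=(1-\varepsilon)[a]_{\rho_+}+\frac\varepsilon2\Big(a+[a]_{(1+\rho)/2}\Big).$$
The function $N$ is $1$-Lipschitz, and it is $\varepsilon$-Lipschitz on the set $\rho\leq0$. For fixed $\rho$ it is odd in $a$, has slope at least $\varepsilon/2$, and maps $[-1,1]$ onto $[-\varphi(\rho),\varphi(\rho)]$, where
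$$\varphi(\rho)=(1-\varepsilon)\rho_++\varepsilon\,\frac{3+\rho}4 .$$
Note that $\varphi$ is an increasing bi-Lipschitz bijection from $[-1,1]$ onto $[\varepsilon/2,1]$. For $a\in\B_V$ we compute $N(a,\rho)\in V$ pointwise.\smallskip

Using $V=C[0,1]\oplus_\infty V$, we write $w=(w^0,w^1)$, and we identify $\ell\in C[0,1]$ with $(\ell,0)$. Set
$$B(\ell)=\{(a,w,w')\in V^3:\|a\|,\ \|w+\ell\|,\ \|w'+\ell\|\leq1\},$$
and on this set let
$$\rho=\rho(\ell,w,w')=\min\big\{\min(w^0+\ell),\ \min(w'^0+\ell)\big\}.$$
Thus $1-\rho$ is the larger of the distances from $w+\ell$ and $w'+\ell$ to the face $\{f\in\B_V:f^0=1\}$.

\begin{lemma}\label{l block}
There exist $\ell_0\in(0,\frac12]$, $M_3\geq1$ and an $M_3$-Lipschitz equivalence
$$B(\ell)\to\B_V\times\B_V\times\B_V,\qquad(a,w,w')\mapsto(y,u,u'),$$
over $\ell\in\ell_0\B_{C[0,1]}$, such that $y=N(a,\rho)$, and
\begin{equation}\label{eq tags}
\|w\|\leq M_3\|u\|\ \hbox{ and }\ \|w'\|\leq M_3\|u'\|\quad\hbox{whenever }\|y\|\leq\varepsilon/2.
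\end{equation}
\end{lemma}

\begin{proof}
By the properties of $N$, the assignment $(a,w,w')\mapsto(y,w,w')$ is an equivalence from $B(\ell)$ onto the set where $\|w+\ell\|,\|w'+\ell\|\leq1$ and $\|y\|\leq\varphi(\rho)$. For $y\in\B_V$ put
$$r=\varphi^{-1}(\max\{\|y\|,\varepsilon/2\}),\qquad\tau=\frac{1-r}2 .$$
The conditions on $w$ then read $r\leq w^0+\ell\leq1$ and $\|w^1\|\leq1$, and those on $w'$ are the same. By Proposition \ref{p absorb}, with $U=C[0,1]$, the formula
$$\hat u=\Phi_\tau\Big(w^1,\ w^0+\ell-\frac{1+r}2\Big)$$
gives a Lipschitz family of bijections, over $(\ell,y)$, from the set of these $w$ onto $\B_V$.

Let $e=\Phi_1(0,\ell)$, and choose $\ell_0$ so small that $\|e\|\leq\frac12$. Define $u\in\B_V$ pointwise by $u(t)=\sigma_{e(t)}^{-1}(\hat u(t))$, and define $u'$ from $w'$ in the same way. This gives a Lipschitz family of bijections onto $\B_V^3$. If $\|y\|\leq\varepsilon/2$, then $r=-1$, $\tau=1$, and $w=0$ is sent to $u=0$. Hence the family is an equivalence, and \eqref{eq tags} follows from \eqref{eq size}.
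\end{proof}

We first obtain a mapping between two different balls.

\begin{theorem}\label{t two spaces}
For every $\eta>0$ there exist a Banach space $X$, obtained from $C_0(L)$ by a renorming which satisfies
$$(1-\eta)\|x\|_\infty\leq\|x\|\leq(1+\eta)\|x\|_\infty,$$
and a non-expansive bijection $F:\B_X\to\B_Y$ with Lipschitz inverse, such that $F(0)=0$ and $\|F(x)\|\leq\frac12$ for some $x\in S(X)$.
\end{theorem}

\begin{proof}
Let $X=c_0(V\oplus_\infty V\oplus_\infty V)$, whose elements we write as $x=(a_n,w_n,w'_n)_n$. With its supremum norm $|\cdot|$ this space is isometric to $C_0(L)$. Fix
$$0<\delta\leq\min\{\eta,\ \ell_0/2,\ 1/(2M_3)\}.$$
By the Banach--Mazur theorem, $(X,|\cdot|)$ embeds linearly and isometrically in $C[0,\frac13]$. We multiply the embedding by $\delta$, and extend each function to $[0,1]$ so that it is odd about $\frac12$ and affine on $[\frac13,\frac23]$. The result is a linear mapping $\Lambda:X\to C[0,1]$ with
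\begin{equation}\label{eq Lambda}
\|\Lambda x\|=\delta|x|,\qquad\min\Lambda x=-\delta|x|.
\end{equation}
The new norm on $X$ is
$$\|x\|=\sup_n\max\big\{\|a_n\|,\ \|w_n+\Lambda x\|,\ \|w'_n+\Lambda x\|\big\}.$$
Clearly $(1-\delta)|x|\leq\|x\|\leq(1+\delta)|x|$. In particular $|x|\leq2\|x\|$.\smallskip

\noindent\emph{Step 1: Straightening the ball.} An element $x$ lies in $\B_X$ if and only if each of its coordinates lies in $B(\Lambda x)$. Apply Lemma \ref{l block} coordinatewise, and then Lemma \ref{l feedback} with $A=\{x:|x|\leq2\}$ and $\ell=\vartheta(x)=\Lambda x$. We obtain a bijection
$$\B_X\to\B_Y\times\B_Y\times\B_Y,\qquad x\mapsto\xi=(y,u,u'),$$
which fixes the origin and, together with its inverse, is $M_3$-Lipschitz for $|\cdot|$. Here
$$y_n=N(a_n,\rho_n(x)),\qquad\rho_n(x)=\rho(\Lambda x,w_n,w'_n).$$
The functions $a_n$ and $\rho_n$ are $1$-Lipschitz for the new norm. Therefore
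\begin{equation}\label{eq yn}
x\mapsto y_n\hbox{ is $1$-Lipschitz on }\B_X\hbox{ and $\varepsilon$-Lipschitz on }\{\rho_n\leq0\}.
\end{equation}

Suppose $\rho_n(x)\geq0$. Evaluating at a point where $\Lambda x=-\delta|x|$, we get $\|w_n\|,\|w'_n\|\geq\delta|x|$. Recall that $\|\xi\|\leq\min\{1,M_3|x|\}$, and put $\alpha_1=\min\{\varepsilon/2,\delta/M_3^2\}$. It follows from \eqref{eq tags} that
\begin{equation}\label{eq alternative}
\rho_n(x)\geq0\ \Longrightarrow\ \|y_n\|\geq\alpha_1\|\xi\|\ \hbox{ or }\ \min\{\|u_n\|,\|u'_n\|\}\geq\alpha_1\|\xi\|.
\end{equation}

\noindent\emph{Step 2: Storing $u$ and $u'$.} Let $D_1$ and $\alpha_1'$ be given by Proposition \ref{p store} for $\alpha_1$ and $\theta_1=1/(16C_0M_3)$. Identifying $\B_Y$ with $\B_V$ in the last variable, put
$$\bar y=D_1(y,u',u).$$
Let $M_4\geq1$ be a Lipschitz constant for the bijection $\xi\mapsto(\bar y,u')$. Let $D_2$ be given by the same proposition for
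$$\alpha_2=\alpha_1\alpha_1'/M_4,\qquad\theta_2=1/(16M_3M_4).$$
With the same identification, define
$$F(x)=D_2(\bar y,0,u').$$
By Proposition \ref{p store}$(a)$, $F$ is a bi-Lipschitz bijection from $\B_X$ onto $\B_Y$, and $F(0)=0$.\smallskip

\noindent\emph{Step 3: $F$ is non-expansive.} Fix $n$, and suppose first that $\rho_n(x)\geq0$. In both cases of \eqref{eq alternative} we have $\|(y,u')\|_n\geq\alpha_1\|\xi\|$. So Proposition \ref{p store}$(c)$ gives
$$\bar y_n=y_n\quad\hbox{and}\quad\|\bar y\|_{n+1}\geq\alpha_1'\|u\|.$$
Using the first relation in the first case of \eqref{eq alternative}, and the second relation in the second case, we get
$$\|\bar y\|_n\geq\alpha_1\alpha_1'\|\xi\|\geq\alpha_2\|(\bar y,0,u')\|.$$
Another application of Proposition \ref{p store}$(c)$ shows that $F(x)_n=\bar y_n=y_n$. By \eqref{eq yn}, the mapping $x\mapsto F(x)_n$ is $1$-Lipschitz on $\{\rho_n\geq0\}$.

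Suppose next that $\rho_n(x)\leq0$ and $\rho_n(\tilde x)\leq0$. Two applications of Proposition \ref{p store}$(b)$, together with \eqref{eq yn} and $\|\xi-\tilde\xi\|\leq2M_3\|x-\tilde x\|$, give
\begin{equation}\label{eq half}
\begin{aligned}
\|F(x)_n-F(\tilde x)_n\|&\leq C_0^2\|y_n-\tilde y_n\|+(C_0\theta_1+M_4\theta_2)\|\xi-\tilde\xi\|\\
&\leq\big(\tfrac14+\tfrac18+\tfrac18\big)\|x-\tilde x\|=\tfrac12\|x-\tilde x\|.
\end{aligned}
\end{equation}

If $\rho_n(x)$ and $\rho_n(\tilde x)$ have opposite signs, we split the segment $[x,\tilde x]$ at a zero of $\rho_n$ and apply the two previous estimates. Thus every coordinate of $F$ is $1$-Lipschitz, and so is $F$.\smallskip

Finally, take $x=(a_n,0,0)_n$ with $\sup_n\|a_n\|=1$. Then $\|x\|=1$, and $\rho_n(x)=-\delta$ for all $n$ by \eqref{eq Lambda}. Since $\rho_n(0)=0$, inequality \eqref{eq half} gives $\|F(x)\|\leq\frac12$.
\end{proof}

The passage from two spaces to one by means of a shift is known (see \cite{Kur1,CS}). It preserves the Lipschitz constant of the inverse, and it leads to our main result.

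\begin{theorem}\label{t main}
There exist a Banach space $\mathcal X$, isomorphic to $C[0,1]$, and a non-expansive bijection of $\B_{\mathcal X}$ onto itself which has a Lipschitz inverse and is not an isometry. For every $\eta>0$, the space $\mathcal X$ can be chosen at Banach--Mazur distance less than $1+\eta$ from $C_0(L)$.
\end{theorem}

\begin{proof}
Let $X$ and $F$ be as in Theorem \ref{t two spaces}, and let $\iota:Y\oplus_\infty Y\to Y$ be a surjective linear isometry. On the ball of $\mathcal X=c_0(X)\oplus_\infty Y$ define
$$\mathcal F\big((x^1,x^2,\ldots),y\big)=\big((x^2,x^3,\ldots),\ \iota(F(x^1),y)\big).$$
This is a non-expansive bijection of $\B_{\mathcal X}$ with Lipschitz inverse. It fixes the origin and sends a norm-one element to an element of norm at most $\frac12$, so it is not an isometry.

Since $c_0(V)\oplus_\infty Y$ is isometric to $V$, the statement on the distance follows by taking the constant in Theorem \ref{t two spaces} small enough. The space $V$ is a hyperplane of $C(L\cup\{\infty\})$, and $L\cup\{\infty\}$ is an uncountable compact metrizable space. Hence $C(L\cup\{\infty\})$ is isomorphic to $C[0,1]$ by Milutin's theorem, and $C[0,1]$ is isomorphic to its hyperplanes (see \cite[Chapter 4]{AK}).
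\end{proof}

Theorems \ref{t gap} and \ref{t main} together show that there is a genuine threshold.

\begin{corollary}
Let $\lambda_*$ be the infimum of those $\lambda$ for which the unit ball of some Banach space admits a non-isometric bijection onto itself satisfying \eqref{eq distortion}. Then $1<\lambda_*<\infty$. $\hfill\Box$
\end{corollary}

We do not know the value of $\lambda_*$. Our mapping does not preserve the unit sphere, so it does not decide Kadets' question on the plasticity of unit spheres (see \cite{Zav}).

\end{document}
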